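\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pa}{pa}
\newcommand{\J}{\mathcal{J}}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}

\begin{document}
\title{Global convergence of inner-loop algorithms\\ of static / dynamic BLP estimations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{fukasawa} added an outside-share term with weight $\gamma$ to the BLP contraction mapping, and left the convergence of the resulting iteration open. This study proves the following. (1) In the random coefficient logit model with observed outside share $S_0$, the iteration converges for all distributions of heterogeneity and all initial values if and only if $0\le\gamma\le1+1/(1-S_0)$. (2) With nests of any depth it converges globally for $0\le\gamma\le1$, and its rate at $\gamma=1$ has a sharp bound that does not involve the market shares. (3) For perfectly durable goods, Fukasawa's dynamic algorithm can be unstable at the solution, but a direct analogue of the static mapping converges globally.
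\end{abstract}

\section{Introduction}

Estimating the demand model of \citet{blp} (BLP) requires recovering the mean utilities $\delta$ from the observed market shares $S$ at every trial parameter value. The usual contraction mapping for this inner loop is slow when the outside share $S_0$ is small \citep{dube}. \citet{fukasawa} proposed the mapping
\begin{equation}\label{eq:Phi}
\Phi^{\gamma}_j(\delta)=\delta_j+\log\frac{S_j}{s_j(\delta)}-\gamma\log\frac{S_0}{s_0(\delta)},
\end{equation}
where $s(\delta)$ denotes the predicted shares. The case $\gamma=0$ is the BLP mapping, and the choice $\gamma=1$ was much faster in many of his experiments.

The theory in that paper stops short of convergence. Its Proposition 1 shows that, for every $\gamma\ge0$, a fixed point of (\ref{eq:Phi}) solves the share equations. Its Proposition 4 gives Lipschitz bounds for $\gamma\in[0,1]$, but these can exceed one. A convergence guarantee is obtained only for a safeguarded algorithm that falls back on the BLP mapping. The new mappings for nested and dynamic models are given no convergence theorem.

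For static models without nests, this study gives a complete answer. The unmodified iteration converges for all distributions of heterogeneity and all initial values exactly when
\[
0\le\gamma\le1+\frac{1}{1-S_0}.
\]
Both endpoints are included, and the heterogeneity need not be bounded or have any moments. The upper endpoint is where the plain logit model loses local stability. Thus no form of heterogeneity, and no initial value, can make the iteration fail earlier.

For static models with nests, we prove global convergence for $\gamma\in[0,1]$, and show that $\gamma=1$ is asymptotically the fastest choice in this interval in every market. With nest parameter $\rho$ and heterogeneity of range $\Delta$, its worst-case rate is exactly $\tanh^2(\Delta/(4(1-\rho)))$. This does not depend on the outside share or the number of products.

For dynamic models, we consider perfectly durable goods under perfect foresight. Fukasawa's algorithm for this model can be locally unstable, whatever the value of $\gamma$. We give another mapping, which converges globally when terminal values are given and needs only one step in the absence of heterogeneity. We also give convergent algorithms for the case where the market is stationary after the last period.

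Section \ref{sec:lit} reviews earlier work. Sections \ref{sec:static} and \ref{sec:dyn} state the results for static and dynamic models, and Section \ref{sec:concl} lists what remains open. All propositions are proved in Appendix \ref{sec:proof}.

\section{Literature}\label{sec:lit}

First, this study builds on work on share inversion. \citet{berry} gave the closed-form inverses of the logit and nested logit models. For several levels of nests, see \citet{verboven} and \citet{monardo}. The mappings with $\gamma=0$ are those of \citet{blp} and, with nests, of \citet{grigolon}. We use the known formulation of share inversion as a convex minimization problem; see \citet{li}, who solves it by other globally convergent methods.

Second, share inversion without nests is a matrix scaling problem \citep{bonnet,qu}. With finitely many consumer types and $\gamma=1$, iteration (\ref{eq:Phi}) is Sinkhorn's algorithm under the normalization $\delta_0=0$. In that case convergence follows from \citet{sinkhorn}, and the rate $\tanh^2(\Delta/4)$ from \citet{franklin}; see \citet{gao} for a recent local analysis. We do not claim this case as new. Taking $\gamma>1$ overrelaxes one coordinate of Sinkhorn's algorithm. The closest results concern overrelaxation of all coordinates by a factor $\omega$. \citet{thibault} obtain global convergence by adapting $\omega$ along the way. \citet{lehmann} obtain it for fixed $\omega<2/(1+\tanh(\Delta/4))$, a bound that tends to one as heterogeneity grows. Our range is exact and does not shrink with heterogeneity.

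Third, the descent argument for $\gamma\le1$, and the passage from Hessian bounds to a linear rate, follow the dual space preconditioning of \citet{maddison}. \citet{leger} gives a related view of Sinkhorn's algorithm. What we add there is that nested models with arbitrary heterogeneity satisfy the required conditions, with a sharp constant. For the constant we use the representation of nested logit by positive stable variables \citep{cardell,galichon} and an inequality of Cassels \citep[Appendix]{watson}. The descent argument does not reach the full range of $\gamma$, for which we construct other Lyapunov functions.

Finally, inner loops for dynamic demand are studied by \citet{gr} and \citet{sun}. The latter prove a contraction property under sufficiently strong damping and further conditions. For the durable goods model considered here, we show that damping is unnecessary. We use the familiar resemblance between dynamic logit and nested logit choice. Without heterogeneity, our dynamic mapping reduces to an inversion of the kind in \citet{hotz}.

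\section{Static BLP model}\label{sec:static}

\subsection{Model}

Let $\J$ be a finite nonempty set of products, and let $\J_0=\J\cup\{0\}$ include the outside option. We normalize $\delta_0=0$. Consumer $i$ has a taste vector $\mu_i\in\mathbb{R}^{\J_0}$ drawn from an arbitrary distribution $P$, and $E$ denotes expectation under $P$. In the random coefficient logit (RCL) model,
\[
s_j(\delta)=E[p_{ij}],\qquad p_{ij}=\frac{\exp(\delta_j+\mu_{ij})}{\sum_{k\in\J_0}\exp(\delta_k+\mu_{ik})}\qquad(j\in\J_0).
\]
The data $S=(S_j)_{j\in\J_0}$ are strictly positive and sum to one. The equation $s(\delta)=S$ has a unique solution $\delta^*$ (Lemma \ref{lem:basic}). We say that a mapping $\Phi$ \emph{converges globally} if $\delta^{(n+1)}=\Phi(\delta^{(n)})$ tends to $\delta^*$ for every $\delta^{(0)}\in\mathbb{R}^{\J}$.

\subsection{Mappings of mean product utility $\delta$}

The following is the main result.

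\begin{prop}\label{prop:main}
Fix $S$ and $\gamma\in\mathbb{R}$. In the RCL model, the mapping (\ref{eq:Phi}) converges globally for every distribution $P$ if and only if
\[
0\le\gamma\le1+\frac1{1-S_0}.
\]
In particular, it converges globally for all $P$ and all $S$ if and only if $0\le\gamma\le2$.
\end{prop}

The proof uses three Lyapunov functions. For $\gamma\le1$, the convex objective whose minimizer is $\delta^*$ falls at each step. For $1<\gamma\le2$, a function of the predicted shares falls instead. For $\gamma>2$, we add to the objective a penalty on small outside shares. The key fact is then that the next outside share can leave the interval between its current value and the plain logit response only if the relative shares of the products are wrong. Correcting those shares lowers the objective by enough to pay the penalty.

\begin{rem}
The safeguard in Appendix A.2 of \citet{fukasawa} is not needed for the plain iteration. His supplemental example, in which $\Phi^1$ misses the tolerance after 2000 evaluations, is a case of slow convergence.
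\end{rem}

\begin{rem}
The admissible range can be wide: it is $[0,11]$ if $S_0=0.9$. Values above one can also help. With one product, let $r$ be the derivative of $\Phi^1$ at $\delta^*$. The derivative of $\Phi^\gamma$ is $1-[S_0+\gamma(1-S_0)](1-r)$, which equals $2r-1\le r^2$ at the upper endpoint. For $r\ge1/2$, this at least halves the asymptotic number of iterations.
\end{rem}

\subsection{Mappings of value functions $V$}

For finitely many consumer types, \citet[Proposition 3]{fukasawa} factors (\ref{eq:Phi}) as $\iota^\gamma_{V\to\delta}\circ\iota_{\delta\to V}$, where both factors are continuous. His algorithm on value functions iterates $\iota_{\delta\to V}\circ\iota^\gamma_{V\to\delta}$. Along it, $\delta^{(n)}=\iota^\gamma_{V\to\delta}(V^{(n)})$ is an orbit of $\Phi^\gamma$, and $V^{(n+1)}=\iota_{\delta\to V}(\delta^{(n)})$. Hence this algorithm also converges from every initial value, for every $\gamma$ in the range of Proposition \ref{prop:main}.

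\subsection{Models with nest structure}\label{sec:nest}

Let the elements of $\J_0$ be the leaves of a finite rooted tree. The other nodes, including the root, are called nests. We write $\pa(a)$ for the parent of a node $a$, and $j\in a$ if the leaf $j$ equals or lies below $a$. Each nest $v$ has a scale $\lambda_v>0$, with $\lambda_{\rm root}=1$ and $\lambda_v\le\lambda_{\pa(v)}$. Given $u\in\mathbb{R}^{\J_0}$, put
\[
U_j=u_j,\qquad U_v=\lambda_v\log\sum_{a:\,\pa(a)=v}\exp(U_a/\lambda_v),\qquad W(u)=U_{\rm root}.
\]
A consumer moves from $v$ to its child $a$ with probability $\exp((U_a-U_v)/\lambda_v)$. Let $p_a(u)$ be the probability of reaching $a$ from the root. We put $p_{ia}=p_a(\delta+\mu_i)$, $s_a(\delta)=E[p_{ia}]$ and $S_a=\sum_{j\in a}S_j$.

Set $\lambda_j=0$ for leaves and $c_a=\lambda_{\pa(a)}-\lambda_a\ge0$. Sums over $a$ always exclude the root. Let $\gamma_a=1$ if $a\in\J$, and $\gamma_a=\gamma$ if $a$ is a nest or the outside option. Define
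\begin{equation}\label{eq:tree}
\Phi^\gamma_j(\delta)=\delta_j+d_j-d_0,\qquad d_j=\sum_{a\ni j}\gamma_ac_a\log\frac{S_a}{s_a(\delta)}.
\end{equation}
If the root is the only nest, this is (\ref{eq:Phi}). The random coefficient nested logit (RCNL) model has one level of nests $g$, with scale $1-\rho$. There (\ref{eq:tree}) is the mapping of \citet[Appendix A.3]{fukasawa}:
\[
\Phi^\gamma_j(\delta)=\delta_j+(1-\rho)\log\frac{S_j}{s_j}+\gamma\rho\log\frac{S_g}{s_g}-\gamma\log\frac{S_0}{s_0}\qquad(j\in g).
\]

\begin{prop}\label{prop:nest}
For every tree, every $P$, every $S$ and every $\gamma\in[0,1]$, the mapping (\ref{eq:tree}) converges globally.
\end{prop}

\subsection{Convergence speed}

We measure progress by the convex function
\[
f(\delta)=E\left[W(\delta+\mu_i)-W(\mu_i)\right]-\sum_{j\in\J}S_j\delta_j,
\]
which is minimized at $\delta^*$. Let $\lmin$ be the smallest scale of a nest. With $i$ and $i'$ ranging over consumer types, put
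\[
\Delta=\sup_{i,i'}\max_{j,k\in\J_0}\left(\mu_{ij}-\mu_{ik}-\mu_{i'j}+\mu_{i'k}\right),\qquad\kappa=\tanh^2\frac{\Delta}{4\lmin}.
\]

\begin{prop}\label{prop:rate}
(a). For $\gamma\in[0,1]$, the eigenvalues of $\nabla\Phi^\gamma(\delta^*)$ are real and lie in $[0,1)$. The largest one, $r(\gamma)$, is nonincreasing in $\gamma$.

(b). If $\Delta<\infty$, then $r(1)\le\kappa$, and every orbit of $\Phi^1$ satisfies
\[
f(\delta^{(n)})-f(\delta^*)\le\kappa^n\left[f(\delta^{(0)})-f(\delta^*)\right].
\]

(c). For all $\rho\in[0,1)$ and $\Delta<\infty$, the supremum of $r(1)$ over RCNL markets with these values of $\rho$ and $\Delta$ is $\tanh^2(\Delta/(4(1-\rho)))$.
\end{prop}

By (a), the asymptotic rate of $\Phi^1$ is never worse than that of the traditional mapping, however large the heterogeneity.

\section{Dynamic BLP model}\label{sec:dyn}

\subsection{Model}

We use the model in Section 6.2.1 of \citet{fukasawa}. In period $t=1,\dots,T$, a nonempty finite set $\J_t$ of products is on sale. Consumers have perfect foresight and a discount factor $\beta\in(0,1)$, and they leave the market after a purchase. With $Pr0_{i1}=1$,
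\begin{align*}
V_{it}&=\log\Big(\exp(\beta V_{i,t+1})+\sum_{j\in\J_t}\exp(\delta_{jt}+\mu_{ijt})\Big),\\
Pr0_{i,t+1}&=Pr0_{it}\exp(\beta V_{i,t+1}-V_{it}),\\
s_{jt}&=E\left[Pr0_{it}\exp(\delta_{jt}+\mu_{ijt}-V_{it})\right].
\end{align*}
We seek $\delta$ with $s_{jt}=S_{jt}$, where $S_{jt}>0$ and $\sum_{j,t}S_{jt}<1$. The terminal values $V_{i,T+1}$ are either \emph{given}, as in a finite-horizon model, or \emph{stationary}, meaning $V_{i,T+1}=V_{iT}$.

\subsection{Algorithm}

\subsubsection*{The algorithm of the earlier study}

Algorithm 9 of \citet{fukasawa} is designed for finitely many types with weights $w_i$ and stationary terminal values. With one product per period, it maps $V$ to $V^+$ by computing, forward in $t$,
\begin{equation}\label{eq:alg9}
\begin{aligned}
\delta_t&=\log S_t-\log\sum_iw_iPr0_{it}\,e^{\mu_{it}-V_{it}},\qquad Pr0_{i,t+1}=Pr0_{it}\left(1-e^{\delta_t+\mu_{it}-V_{it}}\right),\\
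V^+_{it}&=\log\left(e^{\beta V_{i,t+1}}+e^{\delta_t+\mu_{it}}\left(s_{0t}/S_{0t}\right)^\gamma\right),\qquad s_{0t}=\sum_iw_ie^{\beta V_{i,t+1}-V_{it}}.
\end{aligned}
\end{equation}
We take $S_{0t}$ to be the value of $s_{0t}$ at the solution, so that the solution is a fixed point.

\begin{prop}\label{prop:unstable}
For every $\beta\in[0.8,1)$ and $\gamma\in\mathbb{R}$, there is a market with three periods, two consumer types and one product per period in which the Jacobian of (\ref{eq:alg9}) at the solution has spectral radius greater than one.
\end{prop}

\subsubsection*{A convergent algorithm}

The model is a nested model in which nest $t$ consists of all the options still open in period $t$. Writing out (\ref{eq:tree}) for this tree gives Algorithm \ref{alg:new}. Here $M_t=1-\sum_{\tau<t}\sum_jS_{j\tau}$ is the observed mass of consumers who have not bought before period $t$.

\begin{algorithm}[H]
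Choose any $\delta^{(0)}$. For $n=0,1,2,\dots$:
\begin{enumerate}
\item Given $\delta^{(n)}$, compute $V_{it}$ backward in $t$. Then compute $Pr0_{it}$ and $s_{jt}$ forward in $t$.
\item Put $e_t=\log M_t-\log E[Pr0_{it}]$ for $t=2,\dots,T+1$.
\item Put $\eta_T=e_{T+1}$, and $\eta_t=(1-\beta)e_{t+1}+\beta\eta_{t+1}$ for $t=T-1,\dots,1$.
\item Set $\delta^{(n+1)}_{jt}=\delta^{(n)}_{jt}+\log(S_{jt}/s_{jt})-\gamma\eta_t$.
\end{enumerate}
\caption{Inner loop for perfectly durable goods}\label{alg:new}
\end{algorithm}

\begin{prop}\label{prop:dyn}
Let the terminal values be given, and let $(\mu_i,V_{i,T+1})$ have any distribution. Then the share equations have a unique solution, and Algorithm \ref{alg:new} converges globally for every $\gamma\in[0,1]$. If $\gamma=1$ and all consumers are of one type, it reaches the solution in one step.
\end{prop}

For the stationary case, let $\Gamma(v)$ be the vector $(V_{iT})_i$ at the solution of the model with given terminal values $v=(V_{i,T+1})_i$. Algorithm \ref{alg:new} computes $\Gamma(v)$.

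\begin{prop}\label{prop:stat}
Suppose that there are finitely many consumer types.

(a). $\Gamma$ is a contraction with modulus $\beta$ in the sup norm. Hence the model with stationary terminal values has a unique solution, which is obtained by iterating $\Gamma$.

(b). With stationary terminal values, the undamped BLP iteration (Algorithm \ref{alg:new} with $\gamma=0$) converges globally.
\end{prop}

\section{Conclusion}\label{sec:concl}

This study found the exact range of weights for which the outside-share correction converges in the RCL model. It also proved global convergence for nested models and for perfectly durable goods, with a sharp worst-case rate for the RCNL model.

Some questions remain open. For nested and dynamic models, we prove convergence for $\gamma\in[0,1]$ but do not determine the largest admissible $\gamma$. With stationary terminal values, our guarantee for $\gamma>0$ requires the additional loop in Proposition \ref{prop:stat}(a). Models with replacement demand or inclusive value sufficiency are not covered.

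\appendix
\section{Proof}\label{sec:proof}

\subsection{Preliminaries}

We work in the model of Section \ref{sec:nest}. For positive probability vectors $p,q$ on $\J_0$, write $p_a=\sum_{j\in a}p_j$ and $p_{j|v}=p_j/p_v$, and define
\[
D_\gamma(p,q)=\sum_a\gamma_ac_a\Big[p_a\log\frac{p_a}{q_a}-p_a+q_a\Big].
\]
Each bracket is nonnegative. Since $\sum_{a\ni j}c_a=1$, the linear terms cancel in $D_1$.

Let $\omega_{\rm root}=1$, and let $\omega_v=\lambda_v^{-1}-\lambda_{\pa(v)}^{-1}\ge0$ for the other nests. Define a symmetric matrix $H(p)$ on $\mathbb{R}^{\J}$ by
\[
h^\top H(p)h=\sum_v\omega_v\,p_v\Var_p(h\mid v),
\]
where $h_0=0$, the sum is over all nests, and $\Var_p(h\mid v)$ is the variance of $h$ under $p_{\cdot|v}$. The term for the root shows that $H(p)$ is positive definite.

\begin{lem}\label{lem:basic}
(a). $\nabla W(u)=p(u)$, the Hessian of $W$ in the coordinates $\J$ is $H(p(u))$, and
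\begin{equation}\label{eq:inv}
u_j-W(u)=\sum_{a\ni j}c_a\log p_a(u)\qquad(j\in\J_0).
\end{equation}

(b). $f$ is strictly convex, has compact sublevel sets, and has gradient $(s_j-S_j)_{j\in\J}$. The map $s$ is a $C^1$ diffeomorphism from $\mathbb{R}^\J$ onto the set of positive probability vectors.

(c). For any $\delta,\delta'$ with shares $s,s'$,
\[
f(\delta)-f(\delta')\ge(s'-S)\cdot(\delta-\delta')+D_1(s',s).
\]
\end{lem}

\begin{proof}
(a). Summing $U_a-U_{\pa(a)}=\lambda_{\pa(a)}\log(p_a/p_{\pa(a)})$ along the path to $j$ gives (\ref{eq:inv}). By induction from the leaves, the derivative of $U_a$ in direction $h$ is $\bar h_a$, the mean of $h$ under $p_{\cdot|a}$. Differentiating again,
\[
h^\top\nabla^2U_v\,h=\sum_{a:\,\pa(a)=v}\frac{p_a}{p_v}\Big[h^\top\nabla^2U_a\,h+\lambda_v^{-1}(\bar h_a-\bar h_v)^2\Big].
\]
Hence $h^\top\nabla^2W\,h=\sum_v\lambda_v^{-1}N_v$, where $N_v=\sum_{a:\,\pa(a)=v}p_a(\bar h_a-\bar h_v)^2$. By the law of total variance, $p_v\Var_p(h\mid v)$ is the sum of $N_{v'}$ over the nests $v'$ at or below $v$. The sum of $\omega_v$ over the nests at or above $v'$ is $\lambda_{v'}^{-1}$. This gives the Hessian.

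(b). $W$ has bounded first and second derivatives. So $f$ is finite and $C^2$, with the stated gradient and with Hessian $\nabla s=E[H(p_i)]\succ0$. Since $W(u)-\max_ju_j$ is bounded, dominated convergence gives
\[
\lim_{t\to\infty}f(t\delta)/t=\max_{j\in\J_0}\delta_j-S\cdot\delta>0\qquad(\delta\ne0).
\]
A convex function with this property has compact sublevel sets. Thus $s(\delta)=S$ has exactly one solution for every positive $S$, and the inverse function theorem completes the proof.

(c). Subtract (\ref{eq:inv}) at $u'$ from (\ref{eq:inv}) at $u$, multiply by $p_j(u')$, and sum over $j$. This gives
\[
W(u)-W(u')=p(u')\cdot(u-u')+D_1(p(u'),p(u)).
\]
Take $u=\delta+\mu_i$ and $u'=\delta'+\mu_i$, take expectations, and apply Jensen's inequality to the jointly convex function $D_1$.
\end{proof}

\begin{lem}\label{lem:lyap}
Let $\Phi$ and $L$ be continuous, and let $L$ have compact sublevel sets. Suppose that $L\circ\Phi\le L$, and that $L(\Phi(\Phi(\delta)))<L(\delta)$ whenever $\delta\ne\delta^*$. Then $\Phi$ converges globally.
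\end{lem}

\begin{proof}
Every orbit is bounded, and $L$ decreases along it to a limit. At any limit point $\bar\delta$ of the orbit, both $L(\bar\delta)$ and $L(\Phi(\Phi(\bar\delta)))$ equal that limit. So $\bar\delta=\delta^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nest}}

Let $\delta'=\Phi^\gamma(\delta)$. The entries of $s'-S$ sum to zero over $\J_0$, so
\begin{equation}\label{eq:step}
(s'-S)\cdot(\delta-\delta')=-\sum_{j\in\J_0}(s'_j-S_j)d_j=\sum_a\gamma_ac_a(s'_a-S_a)\log\frac{s_a}{S_a}.
\end{equation}
Expanding the logarithms gives the identity
\begin{equation}\label{eq:three}
\sum_a\gamma_ac_a(s'_a-S_a)\log\frac{s_a}{S_a}+D_\gamma(s',s)=D_\gamma(s',S)+D_\gamma(S,s).
\end{equation}
For $\gamma\in[0,1]$ we have $0\le D_\gamma\le D_1$. Lemma \ref{lem:basic}(c) therefore yields
\begin{equation}\label{eq:descent}
f(\delta)-f(\delta')\ge D_\gamma(s',S)+D_\gamma(S,s).
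\end{equation}
Since $\gamma_jc_j>0$ for $j\in\J$, the right side is positive unless $s=S$. Apply Lemma \ref{lem:lyap} with $L=f$. \qed

\subsection{Proof of Proposition \ref{prop:main}}

Write $\sigma=S_0$, $A=1-\sigma$ and $\theta=\gamma-1$. Let $\delta'=\Phi^\gamma(\delta)$, $x=s_0(\delta)$ and $x'=s_0(\delta')$. In the RCL model, $d_j=\log(S_j/s_j)$ for $j\in\J$, and $d_0=\gamma\log(\sigma/x)$. The choice probabilities at $\delta'$ are
\[
p'_{ik}=p_{ik}e^{d_k}/Z_i,\qquad Z_i=\sum_{k\in\J_0}p_{ik}e^{d_k}.
\]
The variable $Z_i$ is bounded above and away from zero, and $E[Z_i]=xe^{d_0}+A$. For $z\in(0,1)$, define
\[
R_\theta(z)=\frac{\sigma}{\sigma+A(z/\sigma)^\theta}.
\]
We abbreviate $R=R_\theta(x)$, so that
\begin{equation}\label{eq:odds}
\frac{R}{1-R}=\frac{\sigma}{A}\Big(\frac{\sigma}{x}\Big)^\theta=\frac{xe^{d_0}}{A}.
\end{equation}

\subsubsection{Necessity}

Take $\mu_i\equiv0$. Then $Z_i$ is constant and $x'=R_\theta(x)$. If $\gamma<0$, then $\theta<-1$, so $R_\theta(z)\le z/2$ for all small $z$. An orbit that starts with a small outside share then has $s_0\to0$.

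If $\gamma>1+1/A$, then $R_\theta$ is strictly decreasing, and its derivative at the fixed point $\sigma$ is $-\theta A<-1$. An orbit that starts with $x\ne\sigma$ never hits this repelling fixed point, and so cannot converge to it.

\subsubsection{One-step inequalities}

Let $\logit z=\log(z/(1-z))$, and define
\[
\varphi(z)=\sigma\log\frac\sigma z+A\log\frac A{1-z},\qquad K=\sum_{j\in\J}S_j\log\frac{S_j}{s_j},\qquad\widehat K=K-A\log\frac A{1-x}.
\]
The quantity $\widehat K$ is $A$ times the Kullback--Leibler divergence between the observed and predicted shares conditional on a purchase. So $\widehat K\ge0$, and $\delta=\delta^*$ if $\widehat K=0$ and $x=\sigma$. We write $K'$ and $\widehat K'$ for the values at $\delta'$.

The function $\varphi$ is strictly decreasing on $(0,\sigma]$ and strictly increasing on $[\sigma,1)$. As a function of $\logit z$, it is convex with derivative $z-\sigma$. Hence
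\begin{equation}\label{eq:tangent}
\varphi(z)\ge\varphi(x')+(x'-\sigma)(\logit z-\logit x')\qquad(0<z<1).
\end{equation}

\begin{lem}\label{lem:one}
For every $\gamma$,
\begin{align}
f(\delta)-f(\delta')&\ge\widehat K+\varphi(x)-\varphi(x')+(x'-\sigma)(\logit x'-\logit R)\label{eq:I}\\
&\ge\widehat K+\varphi(x)-\varphi(R),\label{eq:II}\\
K'-K&\le A\log\Big(1+\frac{R}{1-R}\cdot\frac{x'-x}{x'}\Big),\label{eq:III}\\
\widehat K&\ge\frac{A\,(x-x')(R-x')}{(1-x)(1-R)\,x'}.\label{eq:IV}
\end{align}
\end{lem}

\begin{proof}
Here $D_1$ is the Kullback--Leibler divergence. Lemma \ref{lem:basic}(c), equation (\ref{eq:step}), and identity (\ref{eq:three}) for $D_1$ give
\[
f(\delta)-f(\delta')\ge D_1(S,s)+D_1(s',S)+\theta(x'-\sigma)\log(x/\sigma).
\]
We have $D_1(S,s)=\widehat K+\varphi(x)$. By (\ref{eq:odds}), $\theta\log(x/\sigma)=\logit\sigma-\logit R$. The log-sum inequality gives
\[
D_1(s',S)\ge x'\log\frac{x'}\sigma+(1-x')\log\frac{1-x'}A=(x'-\sigma)(\logit x'-\logit\sigma)-\varphi(x').
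\]
These prove (\ref{eq:I}). Inequality (\ref{eq:II}) follows from (\ref{eq:tangent}) with $z=R$.

For $j\in\J$, the density $p_{ij}e^{d_j}/S_j$ defines a probability measure on types, under which $1/Z_i$ has mean $s'_j/S_j$. By Jensen's inequality, $S_j\log(S_j/s'_j)\le E[p_{ij}e^{d_j}\log Z_i]$. Also $S_j\log(S_j/s_j)=E[p_{ij}e^{d_j}d_j]$. The weights $p_{ij}e^{d_j}$ on pairs $(i,j)$ with $j\in\J$ have total mass $A$, so a second use of Jensen's inequality gives
\begin{equation}\label{eq:jensen}
K'-K\le E\sum_{j\in\J}p_{ij}e^{d_j}\log\left(Z_ie^{-d_j}\right)\le A\log\frac{E[(1-p_{i0})Z_i]}{A}.
\end{equation}
Since $E[p_{i0}/Z_i]=x'e^{-d_0}$, the Cauchy--Schwarz inequality gives $E[p_{i0}Z_i]\ge x^2e^{d_0}/x'$. Therefore
\[
E[(1-p_{i0})Z_i]\le A+xe^{d_0}(1-x/x').
\]
With (\ref{eq:odds}), this proves (\ref{eq:III}). Finally, (\ref{eq:III}) implies
\[
\widehat K'-\widehat K\le A\log\left[\frac{1-x'}{1-x}\Big(1+\frac{R(x'-x)}{(1-R)x'}\Big)\right]=A\log\left[1-\frac{(x-x')(R-x')}{(1-x)(1-R)x'}\right].
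\]
Now $\widehat K'\ge0$ and $\log(1-t)\le-t$ give (\ref{eq:IV}).
\end{proof}

\subsubsection{Sufficiency for $0\le\gamma\le2$}

Proposition \ref{prop:nest} covers $\gamma\in[0,1]$. For $0<\theta\le1$, put
\[
L(\delta)=K+\frac\sigma\theta\Big(\frac\sigma x\Big)^\theta.
\]
On a sublevel set of $L$, all shares are bounded away from zero. So the set is compact, by Lemma \ref{lem:basic}(b). By (\ref{eq:III}), (\ref{eq:odds}) and $\log(1+t)\le t$,
\[
L(\delta')-L(\delta)\le\sigma\Big(\frac\sigma x\Big)^\theta\left[1-\frac x{x'}+\frac{(x/x')^\theta-1}\theta\right]\le0.
\]
The last step is Bernoulli's inequality.

Suppose that $L(\delta')=L(\delta)$. Equality in $\log(1+t)\le t$ forces $x'=x$, and hence $K'=K$. All three terms in (\ref{eq:jensen}) are then zero. Equality in the second Jensen inequality gives $Z_i=e^{d_j}$ almost surely, for every $j\in\J$. The definition of $Z_i$ then gives $Z_i=e^{d_0}$. So all the $d_k$ equal one number $d$, that is, $s_j=S_je^{-d}$ for $j\in\J$ and $s_0=S_0e^{-d/\gamma}$. Shares sum to one, so $d=0$ and $\delta=\delta^*$. Lemma \ref{lem:lyap} applies.

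\subsubsection{Sufficiency for $2\le\gamma\le1+1/A$}

Now $1\le\theta\le1/A$. Let $R_*=R_{1/A}$ and
\[
b(z)=\varphi(R_*(z))-\varphi(z).
\]

\begin{lem}\label{lem:scalar}
(a). $R_*(R_*(z))<z$ for $z>\sigma$.

(b). $b$ is strictly decreasing on $(0,1)$, and $b(\sigma)=0$.

(c). $-z^2\,\dfrac{db}{dz}\le\dfrac{\sigma(\sigma-z)}{1-z}$ for $0<z\le\sigma$.
\end{lem}

\begin{proof}
Put $y=(z/\sigma)^{1/A}$. Bernoulli's inequality gives $\sigma+Ay\ge z/\sigma$, so
\begin{equation}\label{eq:env}
R_*(z)\le\sigma^2/z.
\end{equation}

(a). The elasticity of $R_*$ at $z$ is $-(1-R_*(z))/A=-1/(A+\sigma/y)$. By (\ref{eq:env}), $(\sigma/R_*(z))^{1/A}\ge y$. So the elasticity of $R_*\circ R_*$ at $z$ is at most
\[
\frac1{(A+\sigma/y)(A+\sigma y)},
\]
which is less than one for $z\ne\sigma$. Integrate from the fixed point $\sigma$.

(b). Differentiation gives
\begin{equation}\label{eq:db}
-z\frac{db}{dz}=\frac{R_*(z)-\sigma}{A}+\frac{z-\sigma}{1-z}=\frac A{1-z}-\frac{1-R_*(z)}A.
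\end{equation}
This is positive if and only if $A^2+A\sigma/y>1-z$. With $t=\log(z/\sigma)$, the condition reads $e^t+Ae^{-t/A}>1+A$. It holds for all $t\ne0$.

(c). For $z\le\sigma$ we have $A\le1-z$. By (\ref{eq:env}),
\[
\frac{1-R_*(z)}A\ge\frac{1-R_*(z)}{1-z}\ge\frac{z-\sigma^2}{z(1-z)}.
\]
Substitute this in (\ref{eq:db}) and multiply by $z$.
\end{proof}

Let $\xl=\min\{x,R\}$ and $\xu=\max\{x,R\}$. Since $R_\theta$ is decreasing and fixes $\sigma$, we have $\xl\le\sigma\le\xu$.

\begin{lem}\label{lem:over}
If $x'<\xl$, then $b(x')-b(\xl)<\widehat K$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:B}
B(z)\equiv\frac{A\,\xl\,(\xu-z)}{(1-\xl)(1-\xu)}\ge\frac{\sigma(\sigma-z)}{1-z}\qquad(0<z\le\xl).
\end{equation}
Suppose that $x\ge\sigma$, and write $x=\sigma e^t$ with $t\ge0$. Then $\xl=R$ and $\xu=x$. We have $x-z\ge e^t(\sigma-z)$ and $1-x\le A-\sigma t\le Ae^{-\sigma t/A}$. By (\ref{eq:odds}),
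\[
B(z)=\sigma e^{-\theta t}\,\frac{x-z}{1-x}\ge\frac{\sigma(\sigma-z)}A\,e^{(1+\sigma/A-\theta)t}.
\]
Since $1+\sigma/A=1/A\ge\theta$ and $A\le1-z$, this gives (\ref{eq:B}).

Suppose instead that $x<\sigma$. Then $\xl=x$ and $\xu=R$. Since $\theta\ge1$, (\ref{eq:odds}) gives $R/(1-R)\ge\sigma^2/(Ax)$. Using $z\le x\le\sigma$,
\[
B(z)=\frac{Ax}{1-x}\Big[(1-z)\frac R{1-R}-z\Big]\ge\frac{\sigma^2(1-z)-Azx}{1-x}\ge\frac{\sigma^2(1-z)-Az\sigma}{1-z}=\frac{\sigma(\sigma-z)}{1-z}.
\]
So (\ref{eq:B}) holds in both cases.

The right side of (\ref{eq:IV}) is symmetric in $x$ and $R$, and equals $B(x')(1/x'-1/\xl)$. As $B$ is strictly decreasing, (\ref{eq:B}) and Lemma \ref{lem:scalar}(c) give
\[
\widehat K\ge\int_{x'}^{\xl}\frac{B(x')}{z^2}\,dz>\int_{x'}^{\xl}\frac{B(z)}{z^2}\,dz\ge b(x')-b(\xl).\qedhere
\]
\end{proof}

Let $\psi=\max\{b,0\}$. By Lemma \ref{lem:scalar}(b), $\psi$ is nonincreasing, equals $b$ on $(0,\sigma]$, and vanishes on $[\sigma,1)$. Our Lyapunov function is
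\[
L(\delta)=f(\delta)+\psi(s_0(\delta)).
\]
It is continuous, has compact sublevel sets, and is minimized only at $\delta^*$. Put $\Psi=\varphi+\psi$. On $(0,\sigma]$, $\Psi$ equals $\varphi\circ R_*$ and is decreasing. With $\Lambda=L(\delta)-L(\delta')$, inequalities (\ref{eq:I}) and (\ref{eq:II}) become
\begin{align}
\Lambda&\ge\widehat K+\Psi(x)-\Psi(x')+(x'-\sigma)(\logit x'-\logit R),\label{eq:L1}\\
\Lambda&\ge\widehat K+\Psi(x)-\varphi(R)-\psi(x').\label{eq:L2}
\end{align}
Since $\theta\le1/A$, the point $R$ lies between $\sigma$ and $R_*(x)$. Assume that $\delta\ne\delta^*$. There are three cases.

\medskip\noindent\emph{Case 1: $x'\ge\sigma$.} Here $\psi(x')=0$ and $\varphi(R)\le\varphi(R_*(x))$. So (\ref{eq:L2}) gives
\[
\Lambda\ge\widehat K+\max\{-b(x),0\}\ge0.
\]
If $x>\sigma$, then $b(x)<0$. If $x=\sigma$, then $\widehat K>0$. Thus $\Lambda>0$ whenever $x\ge\sigma$.

\medskip\noindent\emph{Case 2: $x'<\sigma\le x$.} Here $\xl=R$. We have $\psi(x')\le\psi(R)+\widehat K$. This holds by monotonicity if $x'\ge R$, and it holds strictly, by Lemma \ref{lem:over}, if $x'<R$. So (\ref{eq:L2}) gives
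\[
\Lambda\ge\varphi(x)-\Psi(R)=\varphi(x)-\varphi(R_*(R)).
\]
If $x>\sigma$, then $\sigma\le R_*(R)\le R_*(R_*(x))<x$ by Lemma \ref{lem:scalar}(a), so the right side is positive. If $x=\sigma$, the right side is zero, but $x'<\sigma=R$ makes the inequality strict. Thus $\Lambda>0$.

\medskip\noindent\emph{Case 3: $x<\sigma$ and $x'<\sigma$.} Here $\xl=x$ and $R>\sigma$. If $x'\ge x$, then $\Psi(x')\le\Psi(x)$ and the last term of (\ref{eq:L1}) is positive, so $\Lambda>0$. If $x'<x$, then $R>x$ and (\ref{eq:tangent}) give
\[
(x'-\sigma)(\logit x'-\logit R)\ge(x'-\sigma)(\logit x'-\logit x)\ge\varphi(x')-\varphi(x).
\]
By (\ref{eq:L1}) and Lemma \ref{lem:over}, $\Lambda\ge\widehat K+b(x)-b(x')>0$.

\medskip
So $L$ never increases, and it falls strictly unless $x<\sigma\le x'$. In that remaining situation there are two possibilities. If $\delta'=\delta^*$, then $L(\delta')<L(\delta)$. Otherwise the next step starts from an outside share of at least $\sigma$, and so lowers $L$ strictly. Lemma \ref{lem:lyap} completes the proof of Proposition \ref{prop:main}. \qed

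\subsection{Proof of Proposition \ref{prop:rate}}

The first lemma is a form of the representation of \citet{cardell} and \citet{galichon}.

\begin{lem}\label{lem:mix}
For each nest $v$, there is a positive random vector $(Y_j)_{j\in v}$ such that, for all $u$ and all $j\in v$,
\[
p_{j|v}(u)=E_Y\left[\frac{Y_je^{u_j/\lmin}}{\sum_{k\in v}Y_ke^{u_k/\lmin}}\right].
\]
\end{lem}

\begin{proof}
Let $\ell_a=\lambda_a$ for nests and $\ell_a=\lmin$ for leaves. By induction from the leaves, we construct for each node $a$ a vector $Y^a$ with
\[
E_Y\exp\Big(-\sum_{j\in a}Y^a_je^{u_j/\lmin}\Big)=\exp\left(-e^{U_a/\ell_a}\right)\qquad\text{for all }u.
\]
For a leaf, take $Y^a=1$. For each child $a$ of a nest $v$, let $\xi_a$ be a positive stable variable with Laplace transform $\exp(-t^{\ell_a/\ell_v})$. Take all the $\xi_a$ and $Y^a$ independent, and put $Y^v_j=\xi_a^{\ell_a/\lmin}Y^a_j$ for $j\in a$. Given $\xi_a$, the child $a$ contributes the factor $\exp(-\xi_ae^{U_a/\ell_a})$, whose mean is $\exp(-e^{U_a/\ell_v})$. The product over the children is $\exp(-e^{U_v/\ell_v})$, as required.

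Let $Y=Y^v$, $\Sigma=\sum_{k\in v}Y_ke^{u_k/\lmin}$, $G=e^{U_v/\lambda_v}$ and $\alpha=\lmin/\lambda_v$. Adding $\lmin\log t$ to all utilities gives $E_Ye^{-t\Sigma}=e^{-t^\alpha G}$. Differentiating in $u_j$,
\[
E_Y\left[Y_je^{u_j/\lmin}e^{-t\Sigma}\right]=p_{j|v}\,\alpha t^{\alpha-1}Ge^{-t^\alpha G}.
\]
Integrate over $t>0$.
\end{proof}

\begin{lem}\label{lem:hess}
At every $\delta$, $\nabla s\preceq H(s)$. If $\Delta<\infty$, then also $\nabla s\succeq(1-\kappa)H(s)$.
\end{lem}

\begin{proof}
Fix a nest $v$ and a vector $h$. Let $E_v$ and $\Var_v$ refer to the distribution of types reweighted by $p_{iv}/s_v$. Let $\bar h_{iv}$ be the mean of $h$ under $p_{i,\cdot|v}$. The law of total variance gives
\[
s_v\Var_s(h\mid v)-E\left[p_{iv}\Var_{p_i}(h\mid v)\right]=s_v\Var_v(\bar h_{iv})\ge0.
\]
Since $\nabla s=E[H(p_i)]$, summing with weights $\omega_v$ proves the upper bound. For the lower bound, it suffices to show that $\Var_v(\bar h_{iv})\le\kappa\Var_s(h\mid v)$.

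Fix a value of $Y$ from Lemma \ref{lem:mix}. Let $\pi_i$ be the probability vector on the leaves of $v$ proportional to $Y_je^{(\delta_j+\mu_{ij})/\lmin}$, and let $\bar\pi=E_v\pi_i$. For given $j,k$, the ratio $\sqrt{\pi_{ij}/\pi_{ik}}$ lies, for all $i$, in an interval $[m,M]$ with $M/m=e^{\Delta/(2\lmin)}$. Hence $\pi_{ij}+mM\pi_{ik}\le(m+M)\sqrt{\pi_{ij}\pi_{ik}}$. As in the proof of Cassels' inequality,
\[
2\sqrt{mM\bar\pi_j\bar\pi_k}\le\bar\pi_j+mM\bar\pi_k\le(m+M)\sqrt{E_v[\pi_{ij}\pi_{ik}]}.
\]
Since $4mM/(m+M)^2=1-\kappa$, we get $E_v[\pi_{ij}\pi_{ik}]\ge(1-\kappa)\bar\pi_j\bar\pi_k$. The identity $\Var_\pi(h)=\sum_{j<k}\pi_j\pi_k(h_j-h_k)^2$ then gives $E_v\Var_{\pi_i}(h)\ge(1-\kappa)\Var_{\bar\pi}(h)$. Equivalently, $\Var_v(\pi_i\cdot h)\le\kappa\Var_{\bar\pi}(h)$.

Now $\bar h_{iv}=E_Y[\pi_i\cdot h]$ and $s_{\cdot|v}=E_Y\bar\pi$. A variance is convex in the random variable and concave in the distribution. Therefore
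\[
\Var_v(\bar h_{iv})\le E_Y\Var_v(\pi_i\cdot h)\le\kappa\,E_Y\Var_{\bar\pi}(h)\le\kappa\Var_s(h\mid v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
For $z\in\mathbb{R}^\J$, put $z_0=-\sum_{j\in\J}z_j$ and $z_a=\sum_{j\in a}z_j$. Define a symmetric matrix by $z^\top Q_\gamma(p)z=\sum_a\gamma_ac_az_a^2/p_a$. It is positive definite for $\gamma\ge0$, and nondecreasing in $\gamma$. Differentiating (\ref{eq:inv}) and (\ref{eq:tree}) gives
\[
Q_1(p)=H(p)^{-1},\qquad\nabla\Phi^\gamma=I-Q_\gamma(s)\nabla s.
\]

(a). The matrix $Q_\gamma\nabla s$ is similar to $(\nabla s)^{1/2}Q_\gamma(\nabla s)^{1/2}$. So its eigenvalues are positive and nondecreasing in $\gamma$. At $\gamma=1$ they are at most one, by Lemma \ref{lem:hess}.

(b). At $\gamma=1$ the same eigenvalues are at least $1-\kappa$, so $r(1)\le\kappa$. Given $\delta$, let $z=s(\delta)-S$, and let $\delta(t)$ solve $s(\delta(t))=S+tz$ for $t\in[0,1]$. By Lemma \ref{lem:hess},
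\[
\frac d{dt}f(\delta(t))=t\,z^\top(\nabla s)^{-1}z\le\frac{t\,z^\top Q_1(S+tz)z}{1-\kappa}=\frac1{1-\kappa}\frac d{dt}D_1(S,S+tz).
\]
Integrating gives $(1-\kappa)[f(\delta)-f(\delta^*)]\le D_1(S,s(\delta))$. Combine this with (\ref{eq:descent}).

(c). Take one nest with two products, and two equally likely types with $\mu_{i0}=0$ and $(\mu_{i1},\mu_{i2})=\pm(\Delta/4,-\Delta/4)$. Let $S_1=S_2$, so that $\delta_1^*=\delta_2^*$. For $h=(1,-1)$, the mean of $h$ within the nest is $\pm\sqrt\kappa$ for the two types. Each type buys with probability $1-S_0$. Hence, at $\delta^*$,
\[
h^\top\nabla s\,h=(1-S_0)\Big[\frac{1-\kappa}{1-\rho}+S_0\kappa\Big],\qquad h^\top H(S)h=\frac{1-S_0}{1-\rho}.
\]
The Rayleigh quotient gives $r(1)\ge\kappa[1-(1-\rho)S_0]$. Let $S_0\to0$ and use (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:unstable}}

Let $T=3$, and let $\chi_{it}=\exp(\beta V_{i,t+1}-V_{it})$ be the probability of waiting at the solution. Any array $\chi_{it}\in(0,1)$ can occur. Indeed, put $V_{i3}=-\log\chi_{i3}/(1-\beta)$, $V_{it}=\beta V_{i,t+1}-\log\chi_{it}$, $\delta^*=0$ and $\mu_{it}=V_{it}+\log(1-\chi_{it})$, and let $S$ be the implied shares.

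Let $q_{it}$ be the fraction of period-$t$ buyers who are of type $i$. Write $v_{it}$, $h_t$, $\pi_{it}$ and $o_t$ for perturbations of $V_{it}$, $\delta_t$, $\log Pr0_{it}$ and $\log s_{0t}$. With $\pi_{i1}=0$ and $v_{i4}=v_{i3}$, the linearization of (\ref{eq:alg9}) is
\begin{gather*}
h_t=\sum_iq_{it}(v_{it}-\pi_{it}),\qquad\pi_{i,t+1}=\pi_{it}-\frac{1-\chi_{it}}{\chi_{it}}(h_t-v_{it}),\\
o_t=\frac{\sum_iw_i\chi_{it}(\beta v_{i,t+1}-v_{it})}{\sum_iw_i\chi_{it}},\qquad v^+_{it}=\beta\chi_{it}v_{i,t+1}+(1-\chi_{it})(h_t+\gamma o_t).
\end{gather*}
Give type 1 the weight $1-\epsilon$ and the waiting probabilities $(\frac12,\frac12,1-\epsilon^2)$. Give type 2 the weight $\epsilon$ and the waiting probabilities $(\zeta,1-\zeta,\zeta)$. Fix $\zeta\in(0,1)$ and let $\epsilon\to0$. Then $(q_{21},q_{22},q_{23})\to(0,0,1)$, and the Jacobian converges.

In the limit, $v_{1\cdot}=0$ implies $h_1=h_2=0$, $o_t=0$ and $v^+_{1\cdot}=0$. On this invariant subspace,
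\[
v^+_{21}=\beta\zeta v_{22},\qquad v^+_{22}=\beta(1-\zeta)v_{23},\qquad v^+_{23}=\beta\zeta v_{23}+(1-\zeta)\Big(v_{23}-\frac{1-\zeta}\zeta v_{21}-\frac\zeta{1-\zeta}v_{22}\Big).
\]
The characteristic polynomial of this block is
\[
z^3-(1-\zeta+\beta\zeta)z^2+\beta\zeta(1-\zeta)z+\beta^2(1-\zeta)^3.
\]
As $\zeta\to0$, it tends to $z^3-z^2+\beta^2$. This cubic has a root $-\varrho<0$, where $\varrho^3+\varrho^2=\beta^2$. Its other two roots have product $\beta^2/\varrho=\varrho^2+\varrho$. Since $\beta^2\ge0.64>0.62^3+0.62^2$, we have $\varrho>0.62$, and so $\varrho^2+\varrho>1$. Thus some root has modulus greater than one. By continuity of eigenvalues, it suffices to choose first $\zeta$ and then $\epsilon$ small enough. \qed

\subsection{Proof of Propositions \ref{prop:dyn} and \ref{prop:stat}}

\begin{proof}[Proof of Proposition \ref{prop:dyn}]
Build a tree with nests $t=1,\dots,T$, root $1$, and scales $\lambda_t=\beta^{t-1}$. The children of nest $t$ are the leaves $(j,t)$ for $j\in\J_t$, and the node $t+1$. The node $T+1$ is the outside option. Put
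\[
u_{(j,t)}=\beta^{t-1}(\delta_{jt}+\mu_{ijt}),\qquad u_0=\beta^TV_{i,T+1}.
\]
Backward induction gives $U_t=\beta^{t-1}V_{it}$. So the node $t$ is reached with probability $Pr0_{it}$, and the leaf $(j,t)$ has market share $s_{jt}$.

The weights are $c_{(j,t)}=\beta^{t-1}$, $c_t=\beta^{t-2}(1-\beta)$ for $2\le t\le T$, and $c_0=\beta^{T-1}$. The nests $2,\dots,t$ contain both $(j,t)$ and the outside option, so their terms cancel in (\ref{eq:tree}). We obtain
\[
\frac{d_{(j,t)}-d_0}{\beta^{t-1}}=\log\frac{S_{jt}}{s_{jt}}-\gamma\Big[(1-\beta)\sum_{\tau=t+1}^T\beta^{\tau-t-1}e_\tau+\beta^{T-t}e_{T+1}\Big].
\]
The bracket equals $\eta_t$. Hence Algorithm \ref{alg:new} is the mapping (\ref{eq:tree}) in the coordinates $\beta^{t-1}\delta_{jt}$, and Lemma \ref{lem:basic}(b) and Proposition \ref{prop:nest} apply. With one type and $\gamma=1$, identity (\ref{eq:inv}) shows that (\ref{eq:tree}) maps every point to the solution.
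\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Telescoping the recursion for $Pr0_{it}$, the update with $\gamma=0$ is
\begin{equation}\label{eq:blpdyn}
\Phi^0_{jt}(\delta)=\log S_{jt}-\log E\exp\Big(\mu_{ijt}-V_{i1}-(1-\beta)\sum_{\tau=2}^tV_{i\tau}\Big).
\end{equation}
Let $\|h\|_\beta=\max_{j,t}\beta^{t-T-1}|h_{jt}|$.

(a). Take terminal values with $\|v-v'\|_\infty\le\epsilon$, and mean utilities with $\|\delta-\delta'\|_\beta\le\epsilon$. Backward induction gives
\begin{equation}\label{eq:Vb}
|V_{it}-V'_{it}|\le\epsilon\beta^{T+1-t}\qquad(t=1,\dots,T).
\end{equation}
By (\ref{eq:blpdyn}), the two updates of $\delta_{jt}$ differ by at most
\[
\epsilon\Big[\beta^T+(1-\beta)\sum_{\tau=2}^t\beta^{T+1-\tau}\Big]=\epsilon\beta^{T+1-t}.
\]
So the bound $\|\delta-\delta'\|_\beta\le\epsilon$ is preserved. Start the two iterations at the same point. By Proposition \ref{prop:dyn}, the bound passes to the two solutions. Then (\ref{eq:Vb}) with $t=T$ gives $\|\Gamma(v)-\Gamma(v')\|_\infty\le\beta\epsilon$. The solutions of the stationary model correspond exactly to the fixed points of $\Gamma$.

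(b). Now $V_{iT}$ is the unique root $V$ of
\[
e^{-(1-\beta)V}+\sum_{j\in\J_T}e^{\delta_{jT}+\mu_{ijT}-V}=1.
\]
Let $\|\delta-\delta'\|_\beta=\epsilon>0$. The left side is increasing in $\delta$ and decreasing in $V$. It falls strictly when $V$ and all the $\delta_{jT}$ rise by $\beta\epsilon$. Hence $|V_{iT}-V'_{iT}|<\beta\epsilon$. Since $V_{it}$ is strictly increasing in $V_{i,t+1}$, inequality (\ref{eq:Vb}) holds strictly for every $t$. By (\ref{eq:blpdyn}), $\|\Phi^0(\delta)-\Phi^0(\delta')\|_\beta<\epsilon$. Part (a) supplies a fixed point $\delta^*$, and Lemma \ref{lem:lyap} applies with $L(\delta)=\|\delta-\delta^*\|_\beta$.
\end{proof}

\end{document}
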